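\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\lng}{\mathcal L}
\newcommand{\prats}{\mathbb Q^+}
\newcommand{\preals}{\mathbb R^+}
\newcommand{\brck}[1]{\llbracket #1\rrbracket}
\newcommand{\prth}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\Xr}{X_{\mathrm{reg}}}

\title{Continuous Markovian Logics\\ Completeness through Negligible Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous Markovian Logic (CML) describes labelled Markov processes by lower and upper bounds on their transition rates. Mardare, Cardelli and Larsen axiomatized it and proved the finite model property, weak completeness and, under a Lindenbaum postulate, strong completeness. We give a short proof of all three results, without the postulate. Our states are Boolean valuations of the modal formulas, and a set of valuations is \emph{negligible} when countably many inconsistent theories cover it. A finite model is obtained by choosing finitely many valuations outside one negligible set. For strong completeness we take \emph{all} valuations as states, consistent or not, and show that the Truth Lemma fails only on a negligible set. The canonical model is not needed in the proof and is recovered afterwards.
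\end{abstract}

\section*{Introduction}

Systems that evolve randomly in continuous time are commonly modelled by Markov processes, and much of what one wants to say about them consists of bounds on transition rates. Modal logics of such bounds go back, in the probabilistic case, to Larsen and Skou \cite{LS91} and to Aumann \cite{Aum99}. Weakly complete axiomatizations were given by Heifetz and Mongin \cite{HM01} and by Zhou \cite{Zhou09}. These logics are not compact, so a strongly complete system needs infinitary rules. Goldblatt \cite{Gol10} obtained one from the Countable Additivity Rule (CAR), taking the Lindenbaum property as an assumption.

Mardare, Cardelli and Larsen \cite{MCL12} carried this theory from probabilities to rates. Their main result is that two logics, $\lng(\A)$ and $\lng^+(\A)$, have the finite model property and weakly complete axiomatizations, which become strongly complete when (CAR) and the Lindenbaum postulate are added. The finite models come from a filtration in which the denominators of the rates are refined one formula at a time.

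The simplest proof of strong completeness known to us is that of Kozen, Mardare and Panangaden \cite{KMP13}; see also \cite{KLMP13,CP24}. They avoid the postulate by replacing (CAR) with countably many rules on iterated modalities. The states of their model are the ultrafilters that respect these rules. One must then check that the discarded ultrafilters carry no mass and that the remaining ones form a Polish space.

In both approaches, much of the work goes into selecting the states so that the Truth Lemma holds at each of them. Completeness asks for less: one suitable state for each consistent theory. We therefore put a Markov kernel on the whole Cantor space of Boolean valuations and let the Truth Lemma fail at some points. Call a set of valuations negligible if countably many inconsistent theories cover it. The proof rests on three observations.
\begin{itemize}
\item The valuations of a consistent theory do not form a negligible set (Lemma~\ref{henkin}).
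\item Outside a negligible set, a valuation determines finitely additive rates (Lemma~\ref{rates}).
\item In the presence of (CAR), the states that enter a negligible set at a positive rate again form a negligible set (Lemma~\ref{preimage}).
\end{itemize}
The first two give a model with at most $2^k$ states for a consistent formula with $k$ modal subformulas, and hence weak completeness. The third makes the errors of the Truth Lemma negligible, and strong completeness follows. The two logics are treated together, with the axioms of \cite{MCL12} unchanged, and no result of that paper is assumed.

\medskip
\noindent\textbf{The structure of the paper.} After some standard measure theory, Sections~\ref{CMP} and~\ref{logic} recall the processes and the logics. Section~\ref{weak} proves the finite model property and weak completeness. Section~\ref{strong} proves strong completeness and derives the canonical model. Section~\ref{concl} compares the argument with earlier ones and records where its ingredients come from.

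\section*{Preliminary definitions and notations}

We write $\prats$ and $\preals$ for the nonnegative rationals and reals. All measures are finite. The set $\Delta(M,\Sigma)$ of measures on a measurable space $(M,\Sigma)$ carries the least $\sigma$-algebra for which all maps $\mu\mapsto\mu(S)$, $S\in\Sigma$, are measurable.

For a countable set $P$, the product space $X=\{0,1\}^P$ is compact and Polish. Let $\C$ be the field of those subsets of $X$ that depend on finitely many coordinates. Its members are clopen and generate the Borel $\sigma$-algebra $\mathcal B$. We use the following textbook facts.

\begin{thm}[{\cite[Sections 2 and 3]{Bil95}}]\label{ext}\hfill
\begin{enumerate}
\item Every finitely additive function $\C\to\preals$ extends uniquely to a measure on $\mathcal B$.
\item Let $(\nu_x)_{x\in X}$ be measures on $\mathcal B$. If $x\mapsto\nu_x(S)$ is Borel for every $S\in\C$, then it is Borel for every $S\in\mathcal B$.
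\end{enumerate}
\end{thm}

The first is Carath\'eodory's theorem, since by compactness a finitely additive function on $\C$ is countably additive. The second is an instance of the $\pi$-$\lambda$ theorem.

Polish spaces, and in particular finite discrete spaces, are analytic. For the canonical model we also use that a $G_\delta$ subset of a Polish space is Polish \cite[Theorem 3.11]{Kec95}.

\section{Continuous Markov processes}\label{CMP}

Fix a countable set $\A$ of labels.

\begin{defi}[Continuous Markov processes]
A \emph{Markov kernel} is a triple $\M=(M,\Sigma,\theta)$, where $M$ is an analytic space, $\Sigma$ is its Borel $\sigma$-algebra, and $\theta(a):M\to\Delta(M,\Sigma)$ is a measurable map for each $a\in\A$. A \emph{process} is a pair $(\M,m)$ with $m\in M$.
\end{defi}

The number $\theta(a)(m)(S)$ is the rate at which $m$ moves into $S$ with label $a$. Measurability of $\theta(a)$ means that this number is a measurable function of $m$ for each $S\in\Sigma$.

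\section{Continuous Markovian Logics}\label{logic}

\begin{defi}[Syntax]
With $a\in\A$ and $r\in\prats$, the two languages are
\[
\lng(\A):\ \ \phi::=\top\mid\lnot\phi\mid\phi\land\phi\mid L^a_r\phi,
\qquad
\lng^+(\A):\ \ \phi::=\top\mid\lnot\phi\mid\phi\land\phi\mid L^a_r\phi\mid M^a_r\phi .
\]
A formula is \emph{modal} if it has the form $L^a_r\phi$ or $M^a_r\phi$.
\end{defi}

Throughout, $\lng$ is either language, and statements about $M^a_r$ are to be ignored when $\lng=\lng(\A)$. Note that $\lng$ is countable. We use $\bot$ and $\to$ as the usual abbreviations.

Satisfaction is classical on the Boolean connectives. Writing $\brck\phi_\M=\{m\mid\M,m\models\phi\}$, the modal clauses are
\[
\M,m\models L^a_r\phi\iff\theta(a)(m)(\brck\phi_\M)\ge r,
\qquad
\M,m\models M^a_r\phi\iff\theta(a)(m)(\brck\phi_\M)\le r .
\]
Since $\theta(a)$ is measurable, $\brck\phi_\M\in\Sigma$ by induction on $\phi$. We write $\Phi\models\phi$ if every process that satisfies all members of $\Phi$ satisfies $\phi$.

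\section{Weak Completeness for $\lng(\A)$ and $\lng^+(\A)$}\label{weak}

Table~\ref{AS} shows the two systems of \cite{MCL12}. The indices $r,s$ range over $\prats$.

\begin{table}[ht]
\[
\begin{array}{ll}
\text{(A1)} & \vdash L^a_0\phi\\
\text{(A2)} & \vdash L^a_{r+s}\phi\to L^a_r\phi\\
\text{(A3)} & \vdash L^a_r(\phi\land\psi)\land L^a_s(\phi\land\lnot\psi)\to L^a_{r+s}\phi\\
\text{(A4)} & \vdash \lnot L^a_r(\phi\land\psi)\land\lnot L^a_s(\phi\land\lnot\psi)\to\lnot L^a_{r+s}\phi\\
\text{(R1)} & \text{if }\vdash\phi\to\psi\text{ then }\vdash L^a_r\phi\to L^a_r\psi\\
\text{(R2)} & \{L^a_r\phi\mid r<s\}\vdash L^a_s\phi\\
\text{(R3)} & \{L^a_r\phi\mid r>s\}\vdash\bot\\[4pt]
\hline\\[-8pt]
\text{(C1)} & \vdash L^a_0\phi\\
\text{(C2)} & \vdash L^a_{r+s}\phi\to\lnot M^a_r\phi,\quad s>0\\
\text{(C3)} & \vdash\lnot L^a_r\phi\to M^a_r\phi\\
\text{(C4)} & \vdash \lnot L^a_r(\phi\land\psi)\land\lnot L^a_s(\phi\land\lnot\psi)\to\lnot L^a_{r+s}\phi\\
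\text{(C5)} & \vdash \lnot M^a_r(\phi\land\psi)\land\lnot M^a_s(\phi\land\lnot\psi)\to\lnot M^a_{r+s}\phi\\
\text{(T1)} & \text{if }\vdash\phi\to\psi\text{ then }\vdash L^a_r\phi\to L^a_r\psi\\
\text{(T2)} & \{L^a_r\phi\mid r<s\}\vdash L^a_s\phi\\
\text{(T3)} & \{M^a_r\phi\mid r>s\}\vdash M^a_s\phi\\
\text{(T4)} & \{L^a_r\phi\mid r>s\}\vdash\bot
\end{array}
\]
\caption{The axiomatic systems of $\lng(\A)$ (above) and $\lng^+(\A)$ (below)}\label{AS}
\end{table}

Provability is the least relation $\vdash$ between sets of formulas and formulas that satisfies the relevant half of the table and the laws of classical reasoning:
\begin{itemize}
\item[(P1)] $\Phi\vdash\phi$ if $\phi$ is a tautological consequence of finitely many members of $\Phi$;
\item[(P2)] if $\Psi\vdash\phi$, and $\Phi\vdash\psi$ for all $\psi\in\Psi$, then $\Phi\vdash\phi$;
\item[(P3)] if $\Phi\cup\{\psi\}\vdash\phi$, then $\Phi\vdash\psi\to\phi$.
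\end{itemize}
The deduction theorem (P3) amounts to allowing the infinitary rules to be applied under an antecedent. This is how they are applied in \cite{MCL12} and how Zhou formulates his Archimedean rule \cite{Zhou09,Zhou14}.

A set $\Phi$ is \emph{consistent} if $\Phi\nvdash\bot$, and a formula $\phi$ is consistent if $\{\phi\}$ is. By (P1)--(P3),
\begin{equation}\label{neg}
\Phi\nvdash\phi\quad\text{implies that}\quad\Phi\cup\{\lnot\phi\}\text{ is consistent.}
\end{equation}

\begin{thm}[Soundness]\label{sound}
If $\Phi\vdash\phi$, then $\Phi\models\phi$.
\end{thm}

\begin{proof}
It suffices to see that $\models$ has the properties that define $\vdash$. This is clear for (P1)--(P3). The axioms (A1), (A2) and (C1)--(C3) are facts about the order of $\preals$, while (A3), (A4), (C4) and (C5) follow from additivity. The rules (R1) and (T1) hold because measures are monotone, (R2), (T2) and (T3) because the rationals are dense, and (R3) and (T4) because measures are finite.
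\end{proof}

The rest of this section does not use the minimality of $\vdash$. It therefore applies also to the larger relation of Section~\ref{strong}.

\subsection*{Valuations and negligible sets}

Let $P$ be the set of modal formulas of $\lng$, and let $X=\{0,1\}^P$ be the space of \emph{valuations}. A valuation assigns a truth value to every formula by the truth tables, with the modal formulas read as unrelated propositional letters. Put
\[
[\phi]=\{x\in X\mid x\text{ makes }\phi\text{ true}\},\qquad[\Phi]=\bigcap_{\phi\in\Phi}[\phi].
\]
The sets $[\phi]$ are exactly the members of $\C$, and the sets $[\Phi]$ are closed.

\begin{defi}
A subset of $X$ is \emph{negligible} if it is contained in $\bigcup_{n\ge1}[\Psi_n]$ for some inconsistent sets $\Psi_1,\Psi_2,\dots$
\end{defi}

Subsets and countable unions of negligible sets are negligible. The next lemma is the familiar argument of Henkin and of Rasiowa and Sikorski \cite{RS50,Gol14}.

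\begin{lem}\label{henkin}
If $\Phi$ is consistent, then $[\Phi]$ is not negligible.
\end{lem}

\begin{proof}
Let $\Psi_1,\Psi_2,\dots$ be inconsistent, and put $\Phi_0=\Phi$. If $\Phi_{n-1}$ is consistent, then by (P2) it fails to prove some $\psi_n\in\Psi_n$, so $\Phi_n=\Phi_{n-1}\cup\{\lnot\psi_n\}$ is consistent by \eqref{neg}. By (P1), each finite subset of $\bigcup_n\Phi_n$ is made true by some valuation. By compactness, one valuation makes all of $\bigcup_n\Phi_n$ true. It lies in $[\Phi]$ and in no $[\Psi_n]$.
\end{proof}

Call a valuation \emph{regular} if it lies in $[\chi]$ for every provable $\chi$, and lies in $[\Psi\cup\{\lnot\chi\}]$ for no instance $\Psi\vdash\chi$ of (R2), (R3), respectively (T2)--(T4). Let $\Xr$ be the set of regular valuations. There are countably many of these conditions, and each removes a set $[\Theta]$ with $\Theta$ inconsistent. Hence $X\setminus\Xr$ is Borel and negligible.

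\begin{lem}[Rates]\label{rates}
For all $x\in\Xr$ and $a\in\A$ there is a finitely additive $\mu^a_x:\C\to\preals$ such that, for all $\phi$ and $r$,
\begin{equation}\label{cut}
x\in[L^a_r\phi]\iff\mu^a_x([\phi])\ge r,
\qquad
x\in[M^a_r\phi]\iff\mu^a_x([\phi])\le r .
\end{equation}
Moreover, $\mu^a_x([\phi])=0$ if $\phi$ is inconsistent.
\end{lem}

\begin{proof}
Say that $\chi$ \emph{holds} if $x\in[\chi]$, and let $I=\{r\mid L^a_r\phi\text{ holds}\}$. This set contains $0$ by (A1)/(C1). It is downward closed by (A2), or by (C2) and (C3). It is not all of $\prats$ by (R3)/(T4), so $\rho(\phi)=\sup I$ is finite. By (R2)/(T2), $I=\{r\mid r\le\rho(\phi)\}$. In $\lng^+(\A)$, the formula $M^a_r\phi$ fails for $r<\rho(\phi)$ by (C2), holds for $r>\rho(\phi)$ by (C3), and then holds for $r=\rho(\phi)$ by (T3).

By (R1)/(T1), $\vdash\phi\to\psi$ implies $\rho(\phi)\le\rho(\psi)$. With (P1), this shows that $\mu^a_x([\phi])=\rho(\phi)$ is well defined and monotone. We have just seen that it satisfies \eqref{cut}.

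Two disjoint members of $\C$ can be written as $[\phi\land\psi]$ and $[\phi\land\lnot\psi]$, where $[\phi]$ is their union. Let $p$ and $q$ be their values under $\mu^a_x$. For rationals $r>p$ and $s>q$, (A4)/(C4) gives $\rho(\phi)<r+s$. Hence $\rho(\phi)\le p+q$. The reverse inequality follows from monotonicity if $p=0$ or $q=0$. Otherwise, (A3)/(C5) gives $\rho(\phi)\ge r+s$ for all $r,s\in\prats$ with $r<p$ and $s<q$, and it follows again.

So $\mu^a_x$ is finitely additive, and in particular $\rho(\bot)=0$. If $\phi$ is inconsistent, then $\vdash\phi\to\bot$, and so $\rho(\phi)=0$.
\end{proof}

\subsection*{The finite model of a consistent formula}

Let $\psi$ be consistent, and let $\chi_1,\dots,\chi_k$ be its modal subformulas. The truth values of $\chi_1,\dots,\chi_k$ partition $X$ into $2^k$ \emph{cells}, each a member of $\C$. If $\phi$ is a subformula of $\psi$, then $[\phi]$ is a union of cells.

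Choose one regular valuation from every cell that contains one. Let $W$ be the set of chosen valuations, and write $C_w$ for the cell of $w$. Define $\M_\psi=(W,2^W,\theta_\psi)$ by
\[
\theta_\psi(a)(x)(S)=\sum_{w\in S}\mu^a_x(C_w).
\]
Since $W$ is finite, this is a Markov kernel.

\begin{lem}[Truth Lemma]\label{truthfin}
For every subformula $\phi$ of $\psi$, $\brck\phi_{\M_\psi}=W\cap[\phi]$.
\end{lem}

\begin{proof}
A cell $[\gamma]$ with no regular valuation is negligible. Then $\gamma$ is inconsistent by Lemma~\ref{henkin}, and every $\mu^a_x$ vanishes on $[\gamma]$ by Lemma~\ref{rates}. Summing over the cells contained in $[\phi]$ therefore gives
\[
\theta_\psi(a)(x)(W\cap[\phi])=\mu^a_x([\phi])
\]
for every $x\in W$ and every subformula $\phi$. The lemma follows by induction on $\phi$. The Boolean steps are immediate, and the modal steps are this equation together with \eqref{cut}.
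\end{proof}

\begin{thm}[Finite Model Property]\label{fmp}
A consistent formula $\psi\in\lng$ with $k$ modal subformulas is satisfied by a process with at most $2^k$ states.
\end{thm}

\begin{proof}
By Lemma~\ref{henkin}, $[\psi]$ contains a regular valuation. The representative $w\in W$ of its cell also lies in $[\psi]$, so $\M_\psi,w\models\psi$ by Lemma~\ref{truthfin}.
\end{proof}

\begin{thm}[Weak Completeness]
For every $\psi\in\lng$, $\models\psi$ implies $\vdash\psi$.
\end{thm}

\begin{proof}
If $\nvdash\psi$, then $\lnot\psi$ is consistent by \eqref{neg} and has a model by Theorem~\ref{fmp}.
\end{proof}

\section{Strong completeness and canonical models}\label{strong}

For $\Phi\subseteq\lng$, let $L^a_r\bigwedge\Phi$ be the set of formulas $L^a_r\gamma$ in which $\gamma$ is a finite conjunction of members of $\Phi$. The empty conjunction is $\top$. The Countable Additivity Rule is
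\[
\text{(CAR)}\qquad\text{if }\Phi\vdash\phi,\text{ then }L^a_r\textstyle\bigwedge\Phi\vdash L^a_r\phi .
\]
From now on, $\vdash$ is the least relation that satisfies (CAR) as well as the conditions of Section~\ref{weak}. The words \emph{consistent}, \emph{negligible} and \emph{regular} refer to this relation. We do not assume the Lindenbaum property.

\begin{thm}[Soundness with (CAR)]\label{soundcar}
If $\Phi\vdash\phi$, then $\Phi\models\phi$.
\end{thm}

\begin{proof}
After Theorem~\ref{sound}, only (CAR) remains to be checked. Suppose that $\Phi\models\phi$ and that $(\M,m)$ satisfies $L^a_r\bigwedge\Phi$. As $\Phi$ is countable, there are finite conjunctions $\gamma_n$ of its members such that $\brck{\gamma_n}_\M$ decreases to the set of states satisfying $\Phi$. Each $\brck{\gamma_n}_\M$ has measure at least $r$ under the finite measure $\theta(a)(m)$. So does their intersection, which is contained in $\brck\phi_\M$.
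\end{proof}

We now use the whole of $X$ as a state space. For $x\in\Xr$, let $\theta(a)(x)$ be the extension of $\mu^a_x$ given by Theorem~\ref{ext}(1). For all other $x$, let it be the zero measure. By \eqref{cut}, for every rational $r>0$,
\[
\{x\mid\theta(a)(x)([\phi])\ge r\}=\Xr\cap[L^a_r\phi],
\]
which is a Borel set. By Theorem~\ref{ext}(2), $\M_X=(X,\mathcal B,\theta)$ is a Markov kernel.

The next lemma is the only place where (CAR) enters the completeness proof.

\begin{lem}\label{preimage}
If $Z$ is a negligible Borel set, then $\Diamond_aZ=\{x\mid\theta(a)(x)(Z)>0\}$ is negligible.
\end{lem}

\begin{proof}
Let $Z\subseteq\bigcup_n[\Psi_n]$ with each $\Psi_n$ inconsistent. For every $n$ and every rational $r>0$, the set
\[
\Theta_{n,r}=L^a_r\textstyle\bigwedge\Psi_n\cup\{\lnot L^a_r\bot\}
\]
is inconsistent, by (CAR) applied to $\Psi_n\vdash\bot$. If $x\in\Diamond_aZ$, then $x$ is regular and $\theta(a)(x)([\Psi_n])\ge r$ for some $n$ and some rational $r>0$. Thus $\mu^a_x([\gamma])\ge r$ for every finite conjunction $\gamma$ of members of $\Psi_n$, while $\mu^a_x([\bot])=0$. By \eqref{cut}, $x\in[\Theta_{n,r}]$. So the countably many sets $[\Theta_{n,r}]$ cover $\Diamond_aZ$.
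\end{proof}

\begin{lem}[Truth Lemma up to a negligible set]\label{truth}
For every $\phi\in\lng$, the symmetric difference $E_\phi$ of $\brck\phi_{\M_X}$ and $[\phi]$ is a negligible Borel set.
\end{lem}

\begin{proof}
Both sets are Borel, hence so is $E_\phi$. We argue by induction on $\phi$. For the Boolean cases,
\[
E_\top=\emptyset,\qquad E_{\lnot\phi}=E_\phi,\qquad E_{\phi\land\psi}\subseteq E_\phi\cup E_\psi .
\]
For the modal cases, let $x$ be regular and outside $\Diamond_aE_\phi$. Then
\[
\theta(a)(x)(\brck\phi_{\M_X})=\theta(a)(x)([\phi])=\mu^a_x([\phi]),
\]
so by \eqref{cut} $x$ lies neither in $E_{L^a_r\phi}$ nor in $E_{M^a_r\phi}$. These two sets are therefore contained in $(X\setminus\Xr)\cup\Diamond_aE_\phi$, which is negligible by the inductive hypothesis and Lemma~\ref{preimage}.
\end{proof}

Since $\lng$ is countable, $E=\bigcup_{\phi\in\lng}E_\phi$ is a negligible Borel set.

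\begin{thm}[Strong Completeness]\label{sc}
Every consistent set of formulas is satisfied at some state of $\M_X$. Consequently, for all $\Phi\subseteq\lng$ and $\phi\in\lng$,
\[
\Phi\models\phi\iff\Phi\vdash\phi .
\]
\end{thm}

\begin{proof}
If $\Phi$ is consistent, Lemma~\ref{henkin} gives $x\in[\Phi]\setminus E$, and then $(\M_X,x)$ satisfies $\Phi$. The equivalence follows from \eqref{neg} and Theorem~\ref{soundcar}.
\end{proof}

This ends the completeness proof. The canonical model of \cite{MCL12} is what remains of $\M_X$ when $E$ is deleted. Let $\Omega$ be the set of maximally consistent subsets of $\lng$, with the topology generated by the sets $\prth\phi=\{\Phi\in\Omega\mid\phi\in\Phi\}$.

\begin{thm}[Canonical Model]\label{canon}
Every consistent set is contained in a member of $\Omega$. The space $\Omega$ is Polish and carries a Markov kernel $\M_\lng$ whose transition function satisfies
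\[
\theta_\lng(a)(\Phi)(\prth\phi)=\sup\{r\mid L^a_r\phi\in\Phi\}.
\]
For all $\Phi\in\Omega$ and $\phi\in\lng$, we have $\M_\lng,\Phi\models\phi$ if and only if $\phi\in\Phi$.
\end{thm}

\begin{proof}
For $x\notin E$, the set $\Phi_x=\{\phi\mid x\in[\phi]\}$ is the theory of the process $(\M_X,x)$. It is consistent by soundness, and maximal because it contains $\phi$ or $\lnot\phi$ for each $\phi$. By Lemma~\ref{henkin}, every consistent set is contained in such a $\Phi_x$. This proves the first claim, and shows that $x\mapsto\Phi_x$ identifies $X\setminus E$ with $\Omega$, and $[\phi]\setminus E$ with $\prth\phi$.

For $x\notin E$, the set $\{x\}=[\Phi_x]$ is not negligible, by Lemma~\ref{henkin}. So every negligible set is contained in $E$. In particular, $E$ equals any union $\bigcup_n[\Psi_n]$ that witnesses its negligibility. Hence $X\setminus E$ is a $G_\delta$ set and is Polish.

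The negligible sets $X\setminus\Xr$ and $\Diamond_aE$ are also contained in $E$. Thus every $x\notin E$ is regular and satisfies $\theta(a)(x)(E)=0$. Restricting $\theta$ to $X\setminus E$ therefore gives a kernel with $\theta_\lng(a)(\Phi_x)(\prth\phi)=\mu^a_x([\phi])$. By \eqref{cut}, this value is the stated supremum, and $\brck\phi_{\M_\lng}=\prth\phi$ by induction on $\phi$.
\end{proof}

\section{Conclusions and related works}\label{concl}

We have proved the finite model property and the weak and strong completeness of both logics of \cite{MCL12}, and recovered their canonical models. We have not addressed the metric results of that paper. In particular, our finite models have no granularity parameter, so they do not supply the error term of its weak robustness theorem.

The finite model constructions of \cite{Zhou09,Zhou14,MCL12,CHP24} start from a local language of bounded modal depth with indices on a grid. They must then ensure that strict inequalities survive when rates are read off an extension of a local theory. In \cite{MCL12} the rates must also be kept finite. We keep two ideas from these proofs: defining a rate as a supremum, and choosing one complete extension for each state. Choosing that extension to be regular settles both difficulties at once, so the local languages, the grids and their refinements disappear.

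For strong completeness, the closest work is \cite{KMP13}, together with the duality of \cite{KLMP13} and the dynamic version in \cite{CP24}. That the Lindenbaum postulate can be avoided by a Rasiowa--Sikorski argument is due to these authors, as is the idea of extending rates to measures on a compact space of ultrafilters. Lemma~\ref{preimage} is the counterpart of their proof that the discarded ultrafilters form a null set. The difference is that we never have to say in advance which points are to be discarded. The proof of Theorem~\ref{sc} needs no auxiliary rules on iterated modalities, no proof of their soundness and no derivation of them from (CAR). Nor does it need a subspace of states, with measures restricted to it and a proof that it is Polish. A single induction on formulas locates the exceptional points and proves the Truth Lemma at all others. The other two lemmas are shared with the finite model property, which has a separate construction in \cite{MCL12,CHP24}.

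Representing a logic by sets modulo a $\sigma$-ideal goes back to Loomis \cite{Loo47} and Sikorski \cite{Sik48}, and Sikorski's duality was extended to Markov processes in \cite{FKLMP17}. Bezhanishvili, de Groot and Moss \cite{BGM26} use a descending chain rule to make a relational diamond preserve such an ideal, much as (CAR) does in Lemma~\ref{preimage}. They interpret formulas in the quotient by the ideal. Here the ideal is generated by inconsistent theories and serves only as a tool of the proof: since the language is countable, Lemma~\ref{henkin} returns an ordinary state of an ordinary process.

\end{document}
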